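\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{On the Folklore set for matrices: a short proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hussain, Schleischitz and Ward gave lower bounds for the Hausdorff dimension of
the set of Dirichlet improvable $m\times n$ matrices that are neither singular
nor badly approximable, in many cases with a small prescribed Dirichlet
constant. We give a short proof from textbook results. We fix all entries
outside a small block at random, and then find the block by a Baire category
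version of an argument of Khintchine and Agin--Weiss. The proof covers every
$(m,n)\ne(1,1)$ and every pair of norms, and it yields algebraically independent
entries. Combined with the known value of the Dirichlet constant of a typical
matrix, it also removes the smallness assumption on the constant.
\end{abstract}

\maketitle

{\footnotesize Mathematics Subject Classification: 11J13, 11J83, 11K60}

\section{Uniform approximation of matrices and the Folklore set}\label{s:intro}

Fix positive integers $m,n$, a norm $\|\cdot\|_1$ on $\R^n$ and a norm
$\|\cdot\|_2$ on $\R^m$. To a matrix $\Omega\in\R^{m\times n}$ attach the function
\[
\psi_\Omega(t)=\min\bigl\{\|\Omega q-p\|_2:\ p\in\Z^m,\ q\in\Z^n,\
0<\|q\|_1\le t\bigr\},\qquad t\ge t_0,
\]
where $t_0\ge2$ is so large that such $q$ exist. This function is bounded
uniformly in $\Omega$ and $t$. In terms of the operator norm, the triangle
inequality gives
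\begin{equation}\label{eq:lip}
|\psi_\Omega(t)-\psi_{\Omega'}(t)|\le t\,\|\Omega-\Omega'\|.
\end{equation}
Put
\[
\Theta(\Omega)=\limsup_{t\to\infty}t^{n/m}\psi_\Omega(t),\qquad
\widetilde\Theta(\Omega)=\liminf_{t\to\infty}t^{n/m}\psi_\Omega(t),\qquad
D=\sup_\Omega\Theta(\Omega).
\]
(Requiring $1\le\|q\|_1\le t$, as in \cite{HSW}, leads to the same quantities.)
The number $\Theta(\Omega)$ is the \emph{Dirichlet constant} of $\Omega$, and its
values form the \emph{Dirichlet spectrum}. Dirichlet's Theorem shows that $D$ is
finite, and $D=1$ for maximum norms. A matrix is \emph{Dirichlet improvable} if
$\Theta<D$, \emph{singular} if $\Theta=0$, and \emph{badly approximable} if
$\widetilde\Theta>0$. The \emph{Folklore set} and its variant with prescribed
constant are
\begin{align*}
FS_{m,n}&=\{\Omega\in\R^{m\times n}:\ 0<\Theta(\Omega)<D,\
\widetilde\Theta(\Omega)=0\},\\
FS_{m,n}(c)&=\{\Omega\in\R^{m\times n}:\ \Theta(\Omega)=c,\
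\widetilde\Theta(\Omega)=0\}.
\end{align*}
Both depend on the norms, which we suppress from the notation.

By results of Khintchine \cite{Kh} and Davenport and Schmidt \cite{DS1}, the set
$FS_{1,1}$ is empty. For vectors of dimension at least two, Beresnevich, Guan,
Marnat, Ram\'irez and Velani \cite{BGMRV} found a continuum of points in the
Folklore set, and Schleischitz \cite{S1,S2} prescribed their Dirichlet constant.
Hussain, Schleischitz and Ward \cite{HSW} went on to matrices and obtained lower
bounds for the Hausdorff dimension $\dim_H$. The purpose of this note is to give
a simpler proof of their results.

We need one classical metrical fact. Its short proof is included in
Section~\ref{s:ae}.

\begin{lemma}\label{l:ae}
There is $\gamma>0$, depending only on $m,n$ and the norms, such that
\begin{equation}\label{eq:ae}
\Theta(\Omega)\ge\gamma\qquad\text{for Lebesgue almost every }
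\Omega\in\R^{m\times n}.
\end{equation}
\end{lemma}

The best value of $\gamma$ is known. For every pair of norms,
\begin{equation}\label{eq:KR}
\Theta(\Omega)=D\qquad\text{for Lebesgue almost every }\Omega\in\R^{m\times n}.
\end{equation}
This is \cite[Theorem~1.4]{KR} of Kleinbock and Rao, applied with equal weights
to the norm $\max\{\|\cdot\|_2,\|\cdot\|_1\}$ on $\R^m\times\R^n$. For maximum
norms it goes back to \cite{DS2,KW}. We use \eqref{eq:KR} only to pass from small
$c$ to all $c\in[0,D]$.

\subsection{A note on related work}
Two other papers bear directly on these sets.
\begin{itemize}
\item Das, Fishman, Simmons and Urba\'nski \cite[Theorem~3.15]{DFSU} deduced from
their variational principle that $\dim_H FS_{m,n}\ge mn-mn/(m+n)$ for maximum
norms and $(m,n)\ne(1,1)$. This bound is larger than those of \cite{HSW} and of
this note, but it does not prescribe the constant.

\item Agin and Weiss \cite{AW} showed by a topological argument that the
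Dirichlet spectrum is $[0,D]$ for all norms and all $(m,n)\ne(1,1)$. The
shortest route known to us to dimension bounds for $FS_{m,n}(c)$ starts from
their work and is given in \cite[Section~10]{HSW}. It takes one or two columns
from \cite{AW}, extends them to a matrix by a lifting lemma modelled on
Moshchevitin \cite{M1}, and excludes bad approximability by inequalities between
Diophantine exponents \cite{MM,M2}. Transposed shapes are handled in \cite{HSW}
by a transference theorem of German \cite{G}, at the cost of the exact constant.
\end{itemize}
The proof below invokes none of these results. The ideas it borrows are listed
in Section~\ref{s:outline}.

\section{The Folklore set for systems of linear forms}\label{s:results}

\subsection{Maximum norms}
The following is \cite[Theorem~3.1]{HSW}, together with the case
$\{m,n\}=\{2,3\}$, which is excluded there.

\begin{theorem}\label{t:HSW}
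Let $(m,n)\ne(1,1)$ and take maximum norms. The matrices of rank $\min\{m,n\}$ in
$FS_{m,n}$ form a non-empty set of Hausdorff dimension at least
$mn-2\max\{m,n\}$.
\end{theorem}

\subsection{Arbitrary norms and exact constants}
For $(m,n)\ne(1,1)$ define
\begin{equation}\label{eq:k}
k=\begin{cases}
\min\{2m,n\}&\text{if }m<n,\\
2m&\text{if }m=n,\\
\min\{2n,m\}&\text{if }m>n.
\end{cases}
\end{equation}
In every case $k\le2\min\{m,n\}$. We will prove the following stronger statement.

\begin{theorem}\label{t:main}
Let $(m,n)\ne(1,1)$, let the norms be arbitrary, let $\gamma>0$ satisfy
\eqref{eq:ae}, and let $c\in[0,\gamma]$. Let $E$ be the set of matrices in
$FS_{m,n}(c)$ whose $mn$ entries are algebraically independent over $\Q$. Then,
for every non-empty open set $W\subseteq\R^{m\times n}$,
\[
E\cap W\ne\emptyset\qquad\text{and}\qquad\dim_H(E\cap W)\ge mn-k.
\]
In view of \eqref{eq:KR}, this holds for every $c\in[0,D]$.
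\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{t:HSW}]
Take $\gamma$ from Lemma~\ref{l:ae} and $c=\gamma/2$. Then $0<c<D$, so
$E\subseteq FS_{m,n}$. No minor of a matrix with algebraically independent
entries vanishes, so every matrix in $E$ has full rank.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} also contains the refinements in \cite{HSW}. The inequality
$k\le2m$ gives Theorems~2.1, 2.3, 3.6 and~10.1(a) of that paper. For $m>n$ the
inequality $k\le m$ gives Theorems~3.4 and~10.1(b). The inequality
$k\le2\min\{m,n\}$ gives Theorems~3.5 and~3.7, and non-emptiness for all
$c\in[0,D]$ gives Theorem~3.2. The claims on rank and on linear independence over
$\Q$ follow from algebraic independence. The bound of \cite[Theorem~3.3]{HSW},
for square matrices with unspecified constant, does not follow from
Theorem~\ref{t:main}. It is recovered separately in the appendix.
\end{remark}

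\begin{remark}
Among the cases left open in \cite{HSW}, Theorem~\ref{t:main} settles
$(m,n)=(1,3)$, and it excludes badly approximable matrices when $m=n$ and $c$ is
prescribed. On the other hand, our argument gives no explicit series for the
entries of the block.
\end{remark}

\section{Outline of the proof}\label{s:outline}

Split a matrix into a block $x$ of $k$ entries and the remaining entries $y$. In
\cite{HSW}, following \cite{M1}, one builds $x$ first and must then show that
many $y$ preserve its Diophantine type. We reverse the order: for almost every
$y$ we find a single $x$ such that the whole matrix has constant $c$. Nothing has
to be preserved, and the dimension bound comes from projecting onto $y$.

For fixed $y$, the matrices on a rational line parallel to a coordinate axis of
the $x$-space are singular, uniformly along the line. For typical $y$, the
matrices with $\Theta\ge c$ are dense in the $x$-space. We take the closure of the
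rational points at which $t^{n/m}\psi(t)$ stays below a barrier tending to $c$.
Walking along rational lines, we can come as close to the barrier as we like
without crossing it. Hence a generic point of the closure has $\Theta=c$. It also
has $\widetilde\Theta=0$, because rational points are dense in the closure.

Passing from one rational line to another is Khintchine's idea \cite{Kh}; see
\cite{HKN} for a recent general treatment. Using connectedness, together with the
density of typical matrices, to stop just short of a given level is the idea of
Agin and Weiss \cite[Theorem~5]{AW}. Step~I below is a version of their inductive
step. Applying Baire's Theorem to the closure of the strict solutions of an
inequality is a familiar device for differential inclusions, see for instance
\cite{DLS}. The simplification comes from reversing the order of the choices and
from using this device in place of an inductive construction.

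\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Reduction to a slice}
A \emph{grid line} in $\R^k$ is a line $r+\R e_i$, where $r\in\Q^k$ and $e_i$ is a
standard basis vector. A \emph{box} is a product of non-empty open intervals. The
next statement is proved in Section~\ref{s:baire}.

\begin{proposition}\label{p:baire}
Suppose that $f:\R^k\times[t_0,\infty)\to[0,\infty)$ has the following properties.
\begin{itemize}
\item[(a)] For each $M$, the functions $f(\cdot,t)$ with $t_0\le t\le M$ have a
common bound and a common Lipschitz constant.
\item[(b)] On each grid line, $f(\cdot,t)\to0$ uniformly as $t\to\infty$.
\item[(c)] The points $x$ with $\limsup_{t\to\infty}f(x,t)\ge1$ are dense in
$\R^k$.
\end{itemize}
Let $F\subset\R$ be a countable field. Then there is a dense set of $x\in\R^k$
whose coordinates are algebraically independent over $F$ and which satisfy
\[
\limsup_{t\to\infty}f(x,t)=1,\qquad\liminf_{t\to\infty}f(x,t)=0.
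\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{eq:k}, some row of the following table applies to $(m,n)$ and
describes a block of exactly $k$ entries. Fix this block. The right half of the
table is explained below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llc|lcc}
shape&block&entries&lattice $\Lambda$&$u$&$v$\\ \hline
$m\le n$&first two columns&$2m$&$d\Z e_{3-j}$&$0$&$1$\\
$m<n$&first row&$n$&$\{q\in d\Z^n:q_j=0\}$&$m-1$&$n-1$\\
$m>n$&first two rows&$2n$&$d\Z^n$&$m-1$&$n$\\
$m>n$&first column&$m$&$d\Z e_1$&$1$&$1$
\end{tabular}
\end{center}
Write a matrix as $\Omega(x,y)$, where $x\in\R^k$ lists the entries of the block
and $y\in\R^{mn-k}$ lists the others. (If $k=mn$, then $y$ is absent.) By
\eqref{eq:ae} and Fubini's Theorem, for almost every $y$ the set
$\{x:\Theta(\Omega(x,y))\ge\gamma\}$ has full measure, and is therefore dense.
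Almost every $y$ also has algebraically independent coordinates over $\Q$. Fix
$y$ with both properties and define $f$ by
\begin{equation}\label{eq:f}
t^{n/m}\psi_{\Omega(x,y)}(t)=\Bigl(c+\frac1{\log t}\Bigr)f(x,t).
\end{equation}
The term $1/\log t$ serves only to include $c=0$. Property (a) follows from
\eqref{eq:lip} and the boundedness of $\psi$. Property (c) follows from the
choice of $y$, because $\gamma\ge c$ and $\gamma>0$.

To check (b), let $x$ run along a grid line. Then one entry of the block moves,
say in column $j$. The other entries of the block are fixed rationals, with a
common denominator $d$. Restrict $q$ to the lattice $\Lambda\subseteq\Z^n$ in the
table, which has rank $v\ge1$. In each case $m-u$ of the coordinates of
$\Omega(x,y)q$ involve only the fixed rationals, and so are integers.

If $u=0$, then $\psi_{\Omega(x,y)}(t)$ vanishes on the whole line for large $t$.
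If $u\ge1$, we are left with $u$ linear forms in $v$ integer variables.
Dirichlet's Theorem gives
\[
\psi_{\Omega(x,y)}(t)\le Ct^{-v/u}\qquad(t\ge C),
\]
where $C$ depends only on $d$ and the norms. In each of the last three rows of
the table, $v/u>n/m$ whenever $u\ge1$. Hence
$f(x,t)\le Ct^{n/m-v/u}\log t\to0$ uniformly on the line, and (b) holds.

Apply Proposition~\ref{p:baire} with $F$ the field generated by the coordinates
of $y$. By \eqref{eq:f}, each resulting point $x$ gives a matrix $\Omega(x,y)$ with
$\Theta=c$ and $\widetilde\Theta=0$. Its entries are algebraically independent
over $\Q$. Thus, for almost every $y$, the set $\{x:\Omega(x,y)\in E\}$ is dense
in $\R^k$.

Finally, $W$ contains a product $U\times V$ of boxes in the variables $x$ and
$y$. So $E\cap W$ is non-empty, and its projection to the $y$-space contains
almost every point of $V$. A projection does not increase Hausdorff dimension,
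whence $\dim_H(E\cap W)\ge mn-k$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:baire}}\label{s:baire}
For $N\ge t_0$ put
\[
S_N(x)=\sup_{t\ge N}f(x,t)\in[0,\infty].
\]
As $S_N$ is a supremum of continuous functions, every set $\{S_N>s\}$ is open.
Moreover,
\begin{equation}\label{eq:cont}
\text{the restriction of $S_N$ to any grid line is finite and continuous.}
\end{equation}
Indeed, the functions $\sup_{N\le t\le M}f(\cdot,t)$ are Lipschitz by (a), and by
(b) they converge to $S_N$ uniformly on the line as $M\to\infty$.

Take any $r_0\in\Q^k$. By (b) there is $T\ge t_0$ with $S_T(r_0)<1$. Define
\[
R=\{r\in\Q^k:S_T(r)<1\},\qquad K=\overline R.
\]
The open set $\{S_T>1\}$ misses $R$, so $S_T\le1$ on $K$. For integers $N\ge T$
and non-zero polynomials $P\in F[X_1,\dots,X_k]$, consider the open sets
\[
A_N=\Bigl\{x:S_N(x)>1-\frac1N\Bigr\},\qquad
B_N=\Bigl\{x:\inf_{t\ge N}f(x,t)<\frac1N\Bigr\},\qquad
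C_P=\{x:P(x)\ne0\}.
\]
A point of $K$ that lies in all of these countably many sets has the required
properties. We show that each of them meets $K$ in a dense subset of $K$. By
Baire's Theorem, $K$ then contains such points arbitrarily close to $r_0$. Since
$r_0$ was arbitrary, this proves the proposition.

So let $U$ be a box that meets $K$, and choose $r\in R\cap U$. It is enough to
show that each of the sets meets $R\cap U$.

\smallskip
\emph{Step I: the sets $A_N$.} By (b), choose $M\ge N$ with $S_M(r)<1-1/N$. Since
$S_T(r)<1$, property (a) lets us shrink the box $U$ around $r$ so that
\begin{equation}\label{eq:past}
\sup_{T\le t\le M}f(x,t)<1\qquad\text{for all }x\in U.
\end{equation}
By (c), the open set $U\cap\{S_M>1-1/N\}$ is non-empty, so it contains a rational
point $r'$. Join $r$ to $r'$ by changing one coordinate at a time. This path stays
in $U$ and consists of at most $k$ segments of grid lines. By \eqref{eq:cont} and
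the intermediate value theorem, the inequalities
\[
1-\frac1N<S_M(x)<1
\]
hold on a non-empty relatively open part of the path. Rational points are dense
in the path, so the inequalities hold at some $r''\in\Q^k\cap U$. The upper
inequality and \eqref{eq:past} give $r''\in R$. The lower inequality and
$S_N\ge S_M$ give $r''\in A_N$.

\smallskip
\emph{Step II: the sets $B_N$.} By (b), the point $r$ itself lies in $B_N$.

\smallskip
\emph{Step III: the sets $C_P$.} Suppose that some non-zero real polynomial
vanishes on $R\cap U$, and let $Q$ be one of least degree. Let $z\in R\cap U$ and
$1\le i\le k$. By \eqref{eq:cont} we have $z+se_i\in R\cap U$ for all sufficiently
small rational $s$, so $\partial_iQ(z)=0$. Thus each $\partial_iQ$ vanishes on
$R\cap U$, and by minimality it is the zero polynomial. Hence $Q$ is a non-zero
constant, which contradicts $Q(r)=0$. \qed

\section{Proof of Lemma~\ref{l:ae}}\label{s:ae}

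This is the usual volume count. By equivalence of norms we may take maximum
norms, written $|\cdot|$. Let $W\subset\R^{m\times n}$ be an axis-parallel cube of
side $\rho$. Given $q\in\Z^n\setminus\{0\}$, choose $j$ with $|q_j|=|q|$ and let
only the $j$th column of $\Omega\in W$ vary. The $m$ coordinates of $\Omega q$ then
run independently through intervals of length $L=\rho|q|$. The proportion of such
an interval lying within $\delta$ of $\Z$ is at most $2\delta(1+1/L)$. Hence the
proportion of $\Omega\in W$ with $\psi_\Omega(t)\le\delta$ is at most
\[
(2\delta)^m\sum_{0<|q|\le t}\Bigl(1+\frac1{\rho|q|}\Bigr)^m
=(1+o(1))\,2^{m+n}\delta^mt^n\qquad(t\to\infty).
\]
Define $\gamma>0$ by $2^{m+n}\gamma^m=1/2$ and take $\delta=\gamma t^{-n/m}$. A
matrix with $\Theta(\Omega)<\gamma$ satisfies $\psi_\Omega(t)\le\delta$ for all
large $t$. By Fatou's Lemma, the Borel set $\{\Theta<\gamma\}$ therefore fills at
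most half of $W$. As $W$ was arbitrary, Lebesgue's Density Theorem shows that this
set is null. \qed

\section{Appendix: square matrices with unspecified constant}

This appendix is not needed for Theorems~\ref{t:HSW} and~\ref{t:main}. For maximum
norms and $n\ge2$, \cite[Theorem~3.3]{HSW} uses block diagonal matrices to show
that the invertible matrices in $FS_{n,n}$ have dimension at least $(n-1)^2+1$. A
block triangular variant of that argument gives $n(n-1)$, which is at least as
large.

\begin{proposition}
For maximum norms and $n\ge2$, the invertible matrices in $FS_{n,n}$ form a set of
Hausdorff dimension at least $n(n-1)$.
\end{proposition}

\begin{proof}
We use three classical facts. The golden ratio $\eta$ has
$\widetilde\Theta(\eta)>0$ and $\Theta(\eta)<1$, see \cite{DS1}. Badly approximable
matrices form a null set, by the Khintchine--Groshev Theorem. A matrix is badly
approximable if and only if its transpose is, see \cite[Chapter~V]{C}.

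By Lemma~\ref{l:ae} and the second fact, almost every
$B\in\R^{(n-1)\times(n-1)}$ is invertible and has $\Theta(B)>0$ and
$\widetilde\Theta(B^T)=0$. For such $B$ and any row $w\in\R^{n-1}$, consider the
invertible matrix
\[
\Omega=\begin{pmatrix}\eta&w\\0&B\end{pmatrix}.
\]
Distinguishing whether or not $q$ is a multiple of $e_1$, we get
$\min\{\psi_\eta,\psi_B\}\le\psi_\Omega\le\psi_\eta$. Therefore
\[
0<\min\{\widetilde\Theta(\eta),\Theta(B)\}\le\Theta(\Omega)\le\Theta(\eta)<1.
\]
Vectors with $q_1=0$ show that $\psi_{\Omega^T}\le\psi_{B^T}$. So $\Omega^T$, and
hence $\Omega$, is not badly approximable. Thus $\Omega\in FS_{n,n}$ for almost
every $(w,B)\in\R^{n(n-1)}$.
\end{proof}

\end{document}
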